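# The Ore problem for semigroups of quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould asked for an analogue of the Ore–Dubreil theorem for semigroups of left quotients in the sense of Fountain and Petrich. She obtained one for straight left orders, in terms of an auxiliary pair of preorders. We characterise all left orders, and all two-sided orders, by finitely many elementary conditions on one preorder. We then determine whether auxiliary data can be eliminated. For straight two-sided orders it can: they are defined by a single first-order sentence, and each has a least semigroup of straight quotients. For left orders, straight left orders, two-sided orders and commutative orders it cannot: on countable semigroups each of these classes is complete analytic.

## 1. Introduction

Let $S$ be a semigroup, and let $S^1$ be $S$ with a new identity adjoined. Write $a\,\mathcal L^*\,b$ if $ax=ay\Leftrightarrow bx=by$ for all $x,y\in S^1$. Define $\mathcal R^*$ dually, and put $\mathcal H^*=\mathcal L^*\cap\mathcal R^*$. The set of *square-cancellable* elements is
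$$\Sigma=\{a\in S: a\,\mathcal H^*\,a^2\}.$$
It is closed under squaring, and it contains every element of $S$ that lies in a subgroup of an oversemigroup. We write $a^\sharp$ for the inverse of $a$ in such a subgroup.

A subsemigroup $S$ of $Q$ is a *left order* in $Q$, and $Q$ is a *semigroup of left quotients* of $S$, if every element of $\Sigma$ lies in a subgroup of $Q$ and every element of $Q$ is $a^\sharp b$ with $a,b\in S$. The left order is *straight* if one can always take $a\,\mathcal R\,b$ in $Q$. Right orders are defined dually. A (straight) *order* in $Q$ is both a (straight) left and a (straight) right order in $Q$. When $Q$ is not mentioned, we mean "in some $Q$".

### Previous results

Ore and Dubreil showed that $S$ is a left order in a group exactly when it is cancellative and any two principal left ideals meet. Fountain and Petrich [4] introduced the present notion and treated completely 0-simple $Q$. Commutative orders were characterised by Easdown and Gould [3], and again by Ánh, Gould, Grillet and Márki [1], using auxiliary structure on $S$.

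The most general existence theorem I know of is Gould's characterisation of *straight* left orders ([6], improved in [7, Theorem 4.4]), together with its two-sided version [7, Corollary 4.10]. Both require $S$ to carry an "embeddable $*$-pair" of preorders. The later theorem of Gould and Schneider [8] on left I-orders is also confined to the straight case.

The general problem is posed in the introduction of [7], where it is said that "in its most general form this would appear to be very difficult", because products $(a^\sharp b)(c^\sharp d)$ are hard to control. We solve this problem and determine the limits of any solution.

### The general Ore theorem

Let $\le$ be a preorder on $S$, extended to $S^1$ by making $1$ strictly largest. Write $b\equiv c$ if $b\le c\le b$. An oversemigroup *induces* the restriction to $S$ of its Green preorder $\le_{\mathcal R}$.

Call $\le$ an *Ore preorder* if the following hold for all $a\in\Sigma$, $b,c\in S$ and $x,y\in S^1$.

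* **(O1)** $bx\le b$, and $b\le c$ implies $xb\le xc$.
* **(O2)** If $b\le a$ and $xa=ya$, then $xb=yb$.
* **(O3)** $a\le a^2$. If $b,c\le a$, then $ab=ac$ implies $b=c$, and $ab\le ac$ implies $b\le c$.
* **(O4)** $b\le h$ for some $h\in\Sigma$.
* **(O5)** There are $h\in\Sigma$ and $k\in S$ with $xa\le h$ and $hxa=ka^3$.

We call $(h,k)$ in (O5) an *Ore pair* for $(x,a)$. Condition (O3) is taken from Gould's conditions in [7].

For a relation $\rho\subseteq S^1\times S$ and elements $b\in S$, $a\in\Sigma$, define relations $b\rho$ and $a^-\rho$ by
$$x\,(b\rho)\,s\iff xb\ \rho\ s,$$
$$x\,(a^-\rho)\,s\iff s\le xa\ \text{ and }\ ka\ \rho\ hs\ \text{ for some Ore pair }(h,k)\text{ for }(x,a).$$
The idea is that if $\rho$ lists the equations $xp=s$ satisfied by a quotient $p$, then $b\rho$ and $a^-\rho$ list those satisfied by $bp$ and $a^\sharp p$. Put
$$\Delta=\{(s,s):s\in S\},\qquad \Gamma=\{(x,s)\in S^1\times S:s\le x\}.$$
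We need a common denominator condition and, for two-sided orders, a right denominator condition.

* **(CD)** For all $a,c\in\Sigma$ there are $u\in\Sigma$, $v\in S$ with $a^-c^-\rho=u^-v\rho$ for both $\rho=\Delta$ and $\rho=\Gamma$.
* **(RD)** For all $a\in\Sigma$, $b\in S$ there are $u\in\Sigma$, $v\in S$ with $a^-b\rho=vu^-\rho$ for both $\rho=\Delta$ and $\rho=\Gamma$.

All these conditions are first-order sentences about $(S,\cdot,\le)$.

**Theorem A.**

1. *A semigroup $S$ is a left order if and only if it has an Ore preorder satisfying (CD). It is an order if and only if it has one satisfying (CD) and (RD). The preorder yields an explicit semigroup of left, respectively two-sided, quotients $Q(\le)$.*
2. *Every semigroup of left quotients $P$ of $S$ induces an Ore preorder $\le$ satisfying (CD), and maps onto $Q(\le)$ by a homomorphism fixing $S$. This is an isomorphism if $S$ meets every $\mathcal R$-class of $P$, in particular if $S$ is straight or two-sided in $P$.*

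For straight left orders the isomorphism assertion is essentially known [7, §4]. See also [5] for isomorphism criteria.

### An intrinsic theorem for straight orders

Say that $z\in S$ is *dense in* $b\in S$ if $z\in bSb$ and

* every $d\in bS^1$ is $\mathcal R^*$-related to an element of $dS\cap zS$;
* every $d\in S^1b$ is $\mathcal L^*$-related to an element of $Sd\cap Sz$.

Write $b\preceq c$ if some element of $cS$ is dense in $b$. This relation depends only on the multiplication of $S$.

**Theorem B.** *A semigroup $S$ is a straight order if and only if $\preceq$ is an Ore preorder and, whenever $b\preceq c$, there is $z\in\Sigma\cap bS\cap cS$ with $b\preceq z$. Thus straight orders are defined by one first-order sentence in the language of semigroups.*

*In that case $S$ is a straight order in $Q(\preceq)$, and every semigroup in which $S$ is a straight order maps onto $Q(\preceq)$ by a homomorphism fixing $S$.*

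### No intrinsic theorem in the other cases

The semigroups with underlying set $\mathbb N=\{0,1,\dots\}$ form a Polish space. A subset is *complete analytic* if it is analytic and every analytic set is its preimage under a Borel map. Such a set is neither Borel nor co-analytic.

**Theorem C.** *In this space the following sets are complete analytic:*

1. *the left orders and the straight left orders, even among right cancellative monoids;*
2. *the orders, even among commutative semigroups.*

Countable lists of first-order conditions, and sentences of $L_{\omega_1\omega}$, define Borel sets. Chain conditions on one-sided ideals or annihilators, as in Goldie's theorem, define co-analytic sets. So no countable conjunction of such conditions characterises any of the classes in Theorem C. In particular, neither the preorder in Theorem A nor the $*$-pair in [7, Theorem 4.4] can be chosen from $S$ by a Borel rule. In summary:

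| | left orders | two-sided orders |
|---|---|---|
| arbitrary | complete analytic | complete analytic |
| straight | complete analytic | one first-order sentence |

### Conventions

Unstarred Green's relations refer to the oversemigroup. We use the following standard facts [9, Chapter 2], and their duals, without comment. Here $e$ and $g$ are idempotents.

* An element $q$ lies in a subgroup if and only if $q\,\mathcal H\,q^2$.
* If $q\,\mathcal L\,g$, then $u\mapsto qu$ is a bijection $H_g\to H_q$.
* If $L_p\cap R_q$ contains an idempotent, then $pq\in R_p\cap L_q$.
* If $e\,\mathcal R\,q\,\mathcal L\,g$, then $q$ has an inverse $q'$ with $qq'=e$ and $q'q=g$.

Since $a^\sharp b=(a^2)^\sharp ab$, we may assume $b\le_{\mathcal R}a$ in any fraction $q=a^\sharp b$, and then $aq=b$. If $a\,\mathcal R\,b$, then $a^\sharp b\,\mathcal H\,b$. Hence if $S$ is a straight left order in $Q$, then $Q$ is regular and $S$ meets every $\mathcal H$-class of $Q$.

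## 2. Proof of Theorem A

We construct quotients as operators on relations, so that associativity is automatic. This is in the spirit of the use of partial homomorphisms to build maximal quotient rings; compare [2] for Fountain–Gould quotient rings.

Fix an Ore preorder. For $a\in\Sigma$ we have $a\le a^2\le a^3$. Applying (O2) twice to $a\le a^2\in\Sigma$ gives
$$ya^3=la^3\ \Longrightarrow\ ya=la\qquad(y,l\in S^1).\tag{1}$$

Call $\rho\subseteq S^1\times S$ *closed* if

* **(C1)** $x\,\rho\,s$ implies $s\le x$;
* **(C2)** $x\,\rho\,s$ implies $yx\ \rho\ ys$ for all $y\in S^1$;
* **(C3)** if $x,s\le h\in\Sigma$ and $hx\ \rho\ hs$, then $x\,\rho\,s$.

Let $X$ be the set of closed relations. By (O1) and (O3), it contains $\Delta$ and $\Gamma$, and $\rho\mapsto b\rho$ is a left action of $S$ on $X$. The action is faithful, because $1\,(b\Delta)\,s$ means $b=s$. We regard $S$ as a semigroup of transformations of $X$.

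**Lemma 2.1.** *Let $\rho\in X$ and $a\in\Sigma$. Then $x\,(a^-\rho)\,s$ if and only if $s\le xa$ and*
$$\Phi(x,s):\qquad la\ \rho\ ys\quad\text{whenever } y,l\in S^1\text{ and } yxa=la^3 .$$
*In particular, any Ore pair may be used in the definition of $a^-\rho$. Moreover $a^-\rho\in X$.*

*Proof.* We first show that
$$s\le xa\le h\in\Sigma\ \text{ and }\ \Phi(hx,hs)\quad\Longrightarrow\quad\Phi(x,s).\tag{2}$$
Let $yxa=la^3$, and take an Ore pair $(g,m)$ for $(y,h)$. By (O2), $gyz=mh^2z$ for all $z\le h$. Hence $(mh)(hx)a=gyxa=gla^3$, and $\Phi(hx,hs)$ gives $gla\ \rho\ mh^2s=gys$. Also $ys\le yh\le g$ and $la\le la^3=yxa\le yh\le g$. So (C3) gives $la\ \rho\ ys$, proving (2).

Suppose $s\le xa$ and $ka\ \rho\ hs$ for an Ore pair $(h,k)$ for $(x,a)$. If $yhxa=la^3$, then $yka=la$ by (1), so $la\ \rho\ yhs$ by (C2). Thus $\Phi(hx,hs)$ holds, and (2) gives $\Phi(x,s)$. The converse is immediate.

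With this description, (C1) and (C2) for $a^-\rho$ are clear. For (C3), let $x,s\le h\in\Sigma$ and $hx\,(a^-\rho)\,hs$. Then $hs\le hxa$, so $s\le xa$ by (O3), and (2) applies. ∎

Define $Q=Q(\le)$ to be the semigroup of transformations of $X$ generated by $S$ and the operators $a^-$, $a\in\Sigma$. All its elements preserve inclusion of relations.

**Lemma 2.2.** *Let $a\in\Sigma$ and $b,c\in S$. The following hold in $Q$.*

1. *The element $a$ lies in a subgroup, and $a^\sharp=a^-$.*
2. *If $b\le a$, then $b=a^\sharp ab$. If $b\le_{\mathcal R}c$, then $b\le c$.*
3. *If $(h,k)$ is an Ore pair for $(x,a)$, then $hxa^\sharp=ka$ and $xa^\sharp=h^\sharp ka$.*

*Proof.* Let $\rho\in X$. We have
$$xa^2\,(a^-\rho)\,s\iff xa\ \rho\ s.\tag{3}$$
For the forward implication take $y=1$ and $l=x$ in $\Phi(xa^2,s)$. The converse follows from (C1), (C2) and (1). Thus $a^2a^-=a$.

Let $(h,k)$ be an Ore pair for $(x,a)$, and let $b\le a$. Then $ka^2b=hxb$ by (O2). So $x\,(a^-ab\rho)\,s$ says that $s\le xa$ and $hxb\ \rho\ hs$. As $xb\le xa\le h$, this is equivalent to $xb\ \rho\ s$ by (C1)–(C3). Hence $a^-ab=b$, and in particular $a^-a^2=a$.

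Next, $x\,(a^-aa^-\rho)\,s$ says that $s\le xa$ and $ka^2\,(a^-\rho)\,hs$. By (3) this is equivalent to $x\,(a^-\rho)\,s$. So $a^-aa^-=a^-$. Also $aa^-=a^-a^2a^-=a^-a$, and therefore $aa^-a=a$. This proves part 1 and the first assertion of part 2.

If $b=cq$ with $q\in Q^1$, then $c\,(q\Delta)\,b$, so $b\le c$ by (C1).

For part 3, multiply $hxa=ka^3$ and $xa=h^\sharp hxa$ on the right by $(a^\sharp)^2$. ∎

The next lemma shows that equality in $Q$ can be tested on two relations.

**Lemma 2.3.** *Let $p,q\in Q$.*

1. *If $1\,(q\Delta)\,s$, then $q=s$.*
2. *There is $t\in S^1$ with $tq\in S$ and $tq\,\mathcal L\,q$ such that, for all $\rho\in X$ and $s\in S$,*
$$1\,(q\Gamma)\,s\ \text{ and }\ t\,(q\rho)\,ts\quad\Longrightarrow\quad 1\,(q\rho)\,s .$$
3. *If $p\Delta=q\Delta$ and $p\Gamma=q\Gamma$, then $p=q$.*

*Proof.* We prove parts 1 and 2 by induction on the number of factors $a^\sharp$ in an expression for $q$. If $q\in S$, both are clear, with $t=1$.

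Otherwise write $q=xa^\sharp r$ with $x\in S^1$ and $r\in Q^1$. Take an Ore pair $(h,k)$ for $(x,a)$ and put $q_1=kar$. Then $hq=q_1$ and $q=h^\sharp q_1$, and the induction hypothesis applies to $q_1$.

If $1\,(q\Delta)\,s$, then $s\le xa\le h$, and $1\,(q_1\Delta)\,hs$ by (C2). So $q_1=hs$ and $q=h^\sharp hs=s$.

For part 2, let $t_1$ work for $q_1$ and put $t=t_1h$. Then $tq=t_1q_1\in S$ and $tq\,\mathcal L\,q_1\,\mathcal L\,q$. The two hypotheses give $s\le xa$, $1\,(q_1\Gamma)\,hs$ and $t_1\,(q_1\rho)\,t_1hs$. Hence $1\,(q_1\rho)\,hs$, that is, $ka\,(r\rho)\,hs$. By definition $x\,(a^-r\rho)\,s$, which is $1\,(q\rho)\,s$.

For part 3, by symmetry it suffices to show that $x\,(p\rho)\,s$ implies $x\,(q\rho)\,s$. Replacing $p,q$ by $xp,xq$, we may assume $x=1$. Since $\rho\subseteq\Gamma$ and $p\Gamma=q\Gamma$, we have $1\,(q\Gamma)\,s$. Take $t$ for $q$ as in part 2. Since $tp\Delta=tq\Delta$ and $tq\in S$, part 1 gives $tp=tq$. By (C2) we have $t\,(p\rho)\,ts$, and hence $t\,(q\rho)\,ts$. Now apply part 2. ∎

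*Proof of Theorem A.* Suppose (CD) holds. By Lemma 2.3(3), every $a^\sharp c^\sharp$ has the form $u^\sharp v$. By Lemma 2.2(3), a product $a^\sharp b\,c^\sharp d$ equals $a^\sharp h^\sharp kcd$ for an Ore pair $(h,k)$ for $(b,c)$. So the fractions $a^\sharp b$ form a subsemigroup of $Q$. It contains $S$, by (O4) and Lemma 2.2(2), and it contains each $a^\sharp=(a^2)^\sharp a$. Hence it is $Q$, and $S$ is a left order in $Q$. If (RD) also holds, Lemma 2.3(3) shows that $S$ is a right order in $Q$.

Conversely, let $S$ be a left order in $P$, inducing $\le$. Conditions (O1)–(O4) are immediate. For (O5), write $x(a^\sharp)^2=h^\sharp k$ with $k\le_{\mathcal R}h$, and multiply on the right by $a^3$. As in Lemma 2.2(3), every Ore pair satisfies $hxa^\sharp=ka$ and $xa^\sharp=h^\sharp ka$ in $P$.

For $p\in P^1$ put
$$\Delta_p=\{(x,s):xp=s\},\qquad\Gamma_p=\{(x,s):s\le_{\mathcal R}xp\}.$$
Then $\Delta_1=\Delta$ and $b\Delta_p=\Delta_{bp}$. For any Ore pair $(h,k)$ for $(x,a)$, the equation $xa^\sharp p=s$ holds if and only if $s\le xa$ and $kap=hs$. So $a^-\Delta_p=\Delta_{a^\sharp p}$. The same statements hold for $\Gamma$, by the same argument.

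Writing $a^\sharp c^\sharp=u^\sharp v$ in $P$ now gives (CD). In the two-sided case, writing $a^\sharp b=vu^\sharp$ gives (RD).

If a word in the symbols $b$ and $a^\sharp$ has value $p$ in $P$ and $q$ in $Q$, then $q\Delta=\Delta_p$ and $q\Gamma=\Gamma_p$. By Lemma 2.3(3), $p\mapsto q$ is a well-defined surjective homomorphism fixing $S$.

Suppose that $S$ meets every $\mathcal R$-class of $P$, and that $p$ and $p_1$ have the same image. From $\Gamma_p=\Gamma_{p_1}$ we get $p\,\mathcal R\,p_1$. Write $p=h^\sharp k$ with $hp=k$. From $\Delta_p=\Delta_{p_1}$ we get $hp_1=k$, so $p_1=h^\sharp hp_1=p$. Finally, a right order meets every $\mathcal R$-class, because $ba^\sharp\,\mathcal R\,ba$. ∎

## 3. Straightness

**Lemma 3.1.** *Let $S$ be a straight order in $Q$. The following and their duals hold.*

1. *If $g$ is idempotent and $q_1,\dots,q_n\in L_g$, there is $u\in S\cap H_g$ with all $q_iu\in S$. In particular, $S\cap H_g$ generates the group $H_g$.*
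2. *If $b,c\in S$ and $b\le_{\mathcal R}c$, then $bSb\cap cS\cap H_b\neq\varnothing$.*

*Proof.* For part 1, take $a\in S\cap H_g$ and write $q_1a=dc^\sharp$ with $c,d\in S$ and $c\,\mathcal L\,d$. Then $c\,\mathcal L\,g$, so $u_1=ac\in H_g$, and $q_1u_1=d$. Repeat with $q_2u_1$, and so on, and multiply the elements obtained.

For part 2, let $b'$ be an inverse of $b$ and put $g=b'b$. Write $b=cq$. Replacing $q$ by $qg$, we may assume $q\in L_g$. Take $u\in S\cap H_g$ with $qu\in S$, and take $y\in S\cap H_{b'}$. Then $yb\in H_g$, so $buyb=c(qu)yb$ lies in $H_b$. ∎

The next proposition is a one-preorder form of Gould's results [7, Theorem 4.4 and Corollary 4.10]. We need this form for Theorem B, and Section 2 gives a short proof.

**Proposition 3.2.** *A preorder $\le$ on $S$ is induced by a semigroup in which $S$ is a straight left order if and only if it is an Ore preorder and*

* **(S1)** *whenever $b\le c$, there is $z\in\Sigma\cap cS$ with $z\equiv b$.*

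*The same holds for straight orders, with (S1) replaced by*

* **(S2)** *whenever $b\le c$, there is $z\in\Sigma\cap bS\cap cS$ with $z\equiv b$.*

*In both cases the semigroup may be taken to be $Q(\le)$.*

*Proof.* *Necessity.* For $d\in S$, choose $y\in S$ in the $\mathcal H$-class of an inverse of $d$. Then $dy\in\Sigma$ and $dy\,\mathcal R\,d$. If $b=cq$, apply this to $d=cs$ with $s\in S\cap H_q$ to obtain (S1). In the two-sided case, apply it to an element given by Lemma 3.1(2) to obtain (S2).

*Sufficiency.* Assume (S1). By Lemma 2.2(2), $Q=Q(\le)$ induces $\le$.

The set of elements of $Q$ that are $\mathcal R$-related to elements of $S$ contains the generators, and is closed under left multiplication by $S$. It is also closed under left multiplication by $a^\sharp$. Indeed, for $b\in S$ we have $ab\le a^3$, so $ab\,\mathcal R\,a^3d$ for some $d\in S$, and then $a^\sharp b\,\mathcal R\,ad$. So this set is all of $Q$.

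Let $q\in Q$, and choose $g\in S\cap R_q$. By Lemma 2.3(2) there are $t\in S^1$ and $r\in Q^1$ with $tq\in S$ and $q=rtq$. Then also $g=rtg$. By (S1) there is $d\in S$ with $z=tgd\in\Sigma$ and $z\,\mathcal R\,tg$. Put $h=gdt=rzt$. Then
$$hg=rz(tg)\ \mathcal R\ rtg=g.$$
Hence $h\,\mathcal R\,g$ and $h^2\,\mathcal R\,hg\,\mathcal R\,h$. Also $th^2=z^2t$, so $h=rz^\sharp th^2$. Thus $h$ lies in a subgroup. Now $hq\in S$, $hq\,\mathcal R\,h$ and $q=h^\sharp(hq)$. So $S$ is a straight left order in $Q$.

Assume (S2), and let $q=a^\sharp b$ with $a\,\mathcal R\,b$. There are $x,y\in S$ with $z=bx=a^2y\in\Sigma$ and $z\,\mathcal R\,b$. Put $u=xb$. Since $bu^n=z^nb\in H_b$, we have $u\,\mathcal L\,u^2\,\mathcal L\,b\,\mathcal L\,q$. Also $u^2=xzb\,\mathcal R\,xb=u$. So $u$ lies in a subgroup. Finally $qu=ayb\in S$, $qu\,\mathcal L\,u$ and $q=(qu)u^\sharp$. ∎

For cancellative $S$ with the universal preorder, only (O5) is a restriction, and we recover the Ore–Dubreil condition.

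## 4. Proof of Theorem B

Let $S$ be a straight order in $Q$. We identify pairs of idempotents that can be collapsed without collapsing $S$, and show that density in $S$ detects them. In this section $f\le e$ is the natural order on idempotents: $f=ef=fe$.

For $p,q\in Q$, write $p\,\lambda\,q$ if $px=py\Leftrightarrow qx=qy$ for all $x,y\in S^1$. Define $\mu$ dually, and put $\eta=\lambda\cap\mu$. The following facts and their duals are immediate.

* The equivalence $\lambda$ contains $\mathcal L$ and restricts to $\mathcal L^*$ on $S$.
* If $p\,\lambda\,q$ and $s\in S$, then $ps\,\lambda\,qs$.
* If $p\le_{\mathcal L}q\le_{\mathcal L}r$ and $p\,\lambda\,r$, then $q\,\lambda\,r$.

Call $f$ *tight in* $e$ if $f\le e$ and $f\,\eta\,e$.

**Lemma 4.1.** *Let $e$ be idempotent. The following and their duals hold.*

1. *If $f\le e$, $f\,\lambda\,e$, $q\in eQ$ and $fq\,\mathcal L\,q$, then $fq=q$.*
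2. *If $q\in eQe$ and $q\,\eta\,e$, then $q$ lies in a subgroup whose identity is tight in $e$.*
3. *If $f$ is tight in $e$, then $f$ commutes with every element of $H_e$.*
4. *If $f$ is tight in $e=q'q$, where $q'$ is an inverse of $q$, then $qfq'$ is tight in $qq'$.*

*Proof.* (1) By Lemma 3.1(1) there is $u\in\Sigma\cap L_q$ with $qu,fqu\in S$. From $f(qu)=f(fqu)$ we get $e(qu)=e(fqu)$, that is, $qu=fqu$. Multiply on the right by $u^\sharp$.

(2) Let $s\in S\cap H_q$. From $s\,\lambda\,e$ we get $s^2\,\lambda\,es=s$, and dually $s^2\,\mu\,s$. So $s\in\Sigma$, and $H_q$ is a group. Its identity lies in $eQe$ and is $\eta$-related to $e$.

(3) Let $a\in S\cap H_e$. Then $af\,\mathcal L\,f\,\lambda\,e$ and $af\,\mu\,ae\,\mathcal R\,e$. By (2), $af$ lies in a subgroup, so $faf\,\mathcal L\,(af)^2\,\mathcal L\,af$. By (1), $faf=af$. Dually $faf=fa$. These elements $a$ generate the group $H_e$.

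(4) Choose $u\in H_e$ with $s=qu\in S$. By (3),
$$qfq'\ \mathcal R\ qf\ \mathcal R\ qfu=sf\ \mu\ se=s\ \mathcal R\ qq'.$$
Dually $qfq'\,\lambda\,qq'$. ∎

Call $f\le e$ *thick in* $e$ if, for every idempotent $g\le e$, we have $fg=gf$ and this idempotent is tight in $g$.

**Lemma 4.2.** *If $f\le e$ and $gfg\,\eta\,g$ for every idempotent $g\le e$, then $f$ is thick in $e$.*

*Proof.* Taking $g=e$ shows that $f$ is tight in $e$. Now fix $g\le e$. By Lemma 4.1(2), $gfg\in H_j$ for some $j$ tight in $g$. Since $g(fj)=gfg\,\mathcal L\,j$, we have $fj\,\mathcal L\,j$. Lemma 4.1(1) gives $fj=j$, and hence $gfg=j$. Dually $jf=j$. So $q=fg$ satisfies
$$jq=qj=q^2=j.$$
We show that $q=j$.

Let $q'$ be an inverse of $q$ and put $k=gq'q$. This is an idempotent with $k\le g$ and $k\,\mathcal L\,q$. From $j\le_{\mathcal L}k\le_{\mathcal L}g$ we get $k\,\lambda\,g$ and $jk=j$. Thus $j(kj)=j$, so $kj\,\mathcal L\,j$, and Lemma 4.1(1) gives $kj=j$. Hence $j\le k\le g$, and $j$ is tight in $k$.

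Choose $u\in H_k$ with $s=qu\in S$. By Lemma 4.1(3), $js=sj=ju\in H_j$. Therefore $js^2=s^2j\in H_j$, which gives
$$j\le_{\mathcal L}s^2\le_{\mathcal L}s,\qquad j\le_{\mathcal R}s^2\le_{\mathcal R}s.$$
Also $s\,\mathcal L\,k\,\lambda\,j$ and $s=sk\ \mu\ sj\ \mathcal R\ j$. It follows that $s^2\,\eta\,s$, so $s\in\Sigma$ and $H_q=H_s$ is a group. This group contains the idempotent $q^2=j$, so $q=qj=j$. Dually $gf=j$. ∎

**Lemma 4.3.** *There is a congruence on $Q$ that is trivial on $S$ and identifies $f$ with $e$ whenever $f$ is thick in $e$.*

*Proof.* We use three properties of thickness.

(a) If $f$ is thick in $e$ and $g\le e$, then $fg$ is thick in $g$. This is immediate.

(b) If $f_1$ is thick in $f$ and $f$ is thick in $e$, then $f_1$ is thick in $e$. Indeed, for $g\le e$ the element $f_1g=f_1(fg)=(fg)f_1=gf_1$ is tight in $fg$, and hence in $g$.

(c) If $q'$ is an inverse of $q$, the isomorphism $x\mapsto qxq'$ from $q'qQq'q$ to $qq'Qqq'$ preserves thickness. It preserves tightness in each $g\le q'q$, by Lemma 4.1(4) applied to $qg$ and its inverse $gq'$.

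Write $p\lhd q$ if $p=fq$, where $f$ is thick in an idempotent $e\,\mathcal R\,q$. Note that then $p\,\mathcal R\,f$. By (c), it is equivalent to require $p=qf_1$, where $f_1$ is thick in an idempotent $e_1\,\mathcal L\,q$. Passing back and forth between these descriptions shows that $e$, or $e_1$, may be prescribed.

The relation $\lhd$ is reflexive, and it is transitive by (b). If $p=fq$ as above and $y\in Q$, choose an idempotent $g\le e$ with $g\,\mathcal R\,qy$. Then $py=(fg)qy\lhd qy$ by (a). Dually $yp\lhd yq$. Two lower bounds $fq$ and $f_1q$ of $q$, with $f,f_1$ thick in $e$, have the common lower bound $ff_1q$, again by (a).

Consequently "having a common $\lhd$-lower bound" is a congruence. It identifies $f$ with $e$ whenever $f$ is thick in $e$.

Suppose $p\lhd s$ and $p\lhd t$ with $s,t\in S$. Write $p=fs$ with $f$ thick in $e\,\mathcal R\,s$. Then $p=fp\lhd ft$, so $p=f_2(ft)$ for an idempotent $f_2\,\mathcal R\,p\,\mathcal R\,f$. As $f_2f=f$, we get $ft=p=fs$. Since $f\,\lambda\,e$, it follows that $et=s$. The dual argument, with $s$ and $t$ exchanged, gives $t=se_1$ for some idempotent $e_1$. Hence $t=et=s$. ∎

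*Proof of Theorem B.* Sufficiency is Proposition 3.2.

Conversely, let $S$ be a straight order in $P$. By Zorn's lemma, choose a congruence on $P$ that is maximal among those trivial on $S$, and let $Q$ be the quotient. Then $S$ is a straight order in $Q$. By Lemma 4.3, if $f$ is thick in $e$ in $Q$, then $f=e$. We show that $Q$ induces $\preceq$.

Let $b,c\in S$ with $b\le_{\mathcal R}c$. Lemma 3.1(2) gives $z\in bSb\cap cS\cap H_b$. Every $d\in bS^1$ satisfies $d\le_{\mathcal R}z$, so the same lemma shows that $dS\cap zS$ meets $H_d$. Together with the dual statement, this shows that $z$ is dense in $b$. Hence $b\preceq c$.

For the reverse implication it suffices to show that $z\,\mathcal R\,b$ whenever $z$ is dense in $b$. Taking $d=b$ in the definition of density gives $z\,\eta\,b$. Choose idempotents $e\,\mathcal R\,b\,\mathcal L\,e_1$ and an element $y\in S\cap R_{e_1}\cap L_e$. It has an inverse $y'\in H_b$ with $y'y=e$ and $yy'=e_1$. Then
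$$zy\in eQe,\qquad zy\ \lambda\ y'y=e,\qquad zy\ \mathcal R\ z\ \mu\ e.$$
By Lemma 4.1(2), $zy\in H_f$ for some $f\le e$.

Let $g\le e$ be idempotent. Since $g\in bQ$ and $S$ meets every $\mathcal H$-class, there is $d\in bS$ with $d\,\mathcal R\,g$. Density gives $d_1\in dS\cap zS\subseteq gQ\cap fQ$ with $d_1\,\mu\,g$. Then
$$d_1=(gfg)d_1\le_{\mathcal R}gfg\le_{\mathcal R}g,$$
so $gfg\,\mu\,g$.

Similarly, $gy'\in Qb$ is $\mathcal L$-related to some $d\in Sb$, and then $dy\,\mathcal L\,g$. Density gives $d_2\in Sd\cap Sz$ with $d_2\,\lambda\,d$. Then $d_2y\in Qg\cap Qf$ and $d_2y\,\lambda\,g$, so $gfg\,\lambda\,g$.

By Lemma 4.2, $f$ is thick in $e$, so $f=e$. Thus $z\,\mathcal R\,zy\,\mathcal R\,e\,\mathcal R\,b$.

So $Q$ induces $\preceq$. By Proposition 3.2, $\preceq$ is an Ore preorder satisfying (S2). By Theorem A(2), $Q$ is isomorphic to $Q(\preceq)$ over $S$, so $P$ maps onto $Q(\preceq)$. ∎

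## 5. Proof of Theorem C

By Theorem A and Proposition 3.2, each class in Theorem C is defined by the existence of a binary relation satisfying a first-order sentence. So each is analytic.

A *tree* will mean a subset of $\mathbb N^{<\mathbb N}$ that is closed under prefixes and has at least two nodes. Its root is $\varnothing$, and $|t|$ is the length of $t$. The trees with an infinite branch form a complete analytic set [10, Theorem 27.1].

We construct two families $S_T$ and $C_T$ of countably infinite semigroups. Each family consists of subsemigroups of one fixed countable semigroup, and membership of a given element is an open condition on $T$. Listing elements in a fixed order therefore gives Borel maps from trees to semigroups on $\mathbb N$. Theorem C then follows from Propositions 5.1 and 5.2.

### Right cancellative monoids

Let $\Lambda=\mathbb N^{<\mathbb N}\times\mathbb Z$ and $\sigma(t,i)=(t,i+1)$. Call $(t,i)$ and $(t',i')$ *compatible* if either

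* $t$ and $t'$ are comparable under the prefix order and $i-|t|=i'-|t'|$; or
* $t=t'\ne\varnothing$.

This relation is reflexive, symmetric and $\sigma$-invariant. We encode it by balls in a normed space, in the manner of the Fréchet–Kuratowski embedding.

Define $w_l\in\ell^\infty(\Lambda)$ by $w_l(l)=1$, $w_l(m)=-1$ if $m\neq l$ is compatible with $l$, and $w_l(m)=0$ otherwise. For $l\ne m$, the distance $\|w_l-w_m\|$ is $2$ if $l,m$ are compatible and $1$ if they are not.

Let $V$ and $W$ be the real and rational spans of the $w_l$. Shifting coordinates gives a linear isometry $\sigma$ of $V$ with $\sigma w_l=w_{\sigma l}$. Let $G$ be the countable group of maps
$$g(z)=2^{-n}\sigma^iz+w\qquad(n,i\in\mathbb Z,\ w\in W)$$
on $V$, with the homomorphism $\deg g=n$. Let $K\subseteq V$ be the closed ball of radius $2$ about $0$, and let $B_l\subseteq K$ be the open unit ball about $w_l$. Put
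$$I_l=\{g\in G:gK\subseteq B_l\}.$$
These sets have three properties.

* **(I1)** $I_lI_m\subseteq I_l$, $I_l\sigma=I_l$ and $\sigma I_l=I_{\sigma l}$. Elements of $I_l$ have positive degree.
* **(I2)** Every nonempty open subset of $V$ contains some $gK$, because $W$ is dense. Hence, for $l\ne m$, the sets $I_l$ and $I_m$ are disjoint exactly when $l,m$ are compatible.
* **(I3)** If $g\in I_l$ and $f\in G$, then $g^nf\in I_l$ for all large $n$.

To see (I3), note that $g^n(0)$ lies in the closed ball $gK$, which has positive distance from $V\setminus B_l$, while $g^nfK$ lies within distance $O(2^{-n})$ of $g^n(0)$.

For a nonempty $\langle\sigma\rangle$-set $Y$, let $M(Y)=\langle\sigma\rangle\sqcup(Y\times G)$. Extend the multiplication of the infinite cyclic group $\langle\sigma\rangle$ by
$$(y,g)(y',g')=(y,gg'),\qquad \sigma^n(y,g)=(\sigma^ny,\sigma^ng),\qquad (y,g)\sigma^n=(y,g\sigma^n).$$
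This is a monoid and a union of groups, and $\deg$ extends to a homomorphism on it. For a tree $T$, put
$$S_T=\{\sigma^n:n\ge0\}\ \cup\ J,\qquad J=\{(l,g):l\in T\times\mathbb N,\ g\in I_l\}.$$

By (I1), $S_T$ is a submonoid of $M(\Lambda)$, so all its elements are square-cancellable. It is also right cancellative. Indeed, $xs=ys$ forces $x$ and $y$ to have the same component in $G$. By degree, they are then either the same power of $\sigma$, or both in $J$, in which case the product determines the first coordinate.

**Proposition 5.1.** *If $T$ has an infinite branch, then $S_T$ is a straight left order in a completely regular monoid. Otherwise $S_T$ is not a left order in any semigroup.*

*Proof.* Let $\beta\subseteq T$ be the set of nodes of an infinite branch. Let $Y=\mathbb Z\sqcup(T\setminus\beta)$, where $\sigma$ adds $1$ on $\mathbb Z$ and fixes the other points. Define an equivariant map $\chi:T\times\mathbb Z\to Y$ by
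$$\chi(t,i)=\begin{cases}i-|t|&\text{if }t\in\beta,\\ t&\text{otherwise.}\end{cases}$$
Points with the same image are compatible. By (I2), the homomorphism $S_T\to M(Y)$ given by $\sigma^n\mapsto\sigma^n$ and $(l,g)\mapsto(\chi l,g)$ is injective.

As $\beta$ is infinite, $\chi(T\times\mathbb N)=Y$. Given $l\in T\times\mathbb N$ and $f\in G$, take $g\in I_l$ and $n$ as in (I3). Then
$$(\chi l,f)=(\chi l,g^n)^\sharp(\chi l,g^nf)$$
is a fraction whose two terms lie in one subgroup. The powers of $\sigma$ are also such fractions. So $S_T$ is a straight left order in $M(Y)$.

Conversely, let $S_T$ be a left order in any semigroup $Q$. Write $e_c=cc^\sharp$ for $c\in J$.

*Step 1: if $c,d\in J$ and $c\le_{\mathcal R}d$, then $e_c=e_d$.*

Let $c=(l,g)$ and $d=(m,f)$. For large $n$, (I3) gives $c^n=(l,g^nf^{-1})d\in S_Td$. Since $c\,\mathcal H\,c^n$, we have $c\le_{\mathcal L}d$. By symmetry $c\,\mathcal L\,d$, so $e_de_c=e_d$. If also $c\le_{\mathcal R}d$, then $e_de_c=e_c$.

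*Step 2: $e_{(l,g)}$ depends only on $l$.*

The nonempty open sets $gB_l$, for $g\in I_l$, lie in $B_l$. They cover it: given $z\in B_l$, take $g$ of large degree $n$ with $\|g(w_l)-z\|<2^{-n}$.

If $gB_l$ meets $g'B_l$, choose $f\in G$ with $fK$ contained in the intersection. Then $g^{-1}f$ and $g'^{-1}f$ lie in $I_l$, so $(l,f)\in(l,g)S_T\cap(l,g')S_T$. By Step 1, $e_{(l,g)}=e_{(l,g')}$. Since $B_l$ is connected, all these idempotents are equal. Call their common value $e_l$.

*Step 3: if $e_l=e_m$, then $l$ and $m$ are compatible.*

Otherwise $l\neq m$, and by (I2) there is $g\in I_l\cap I_m$. The distinct elements $c=(l,g)$ and $d=(m,g)$ lie in one subgroup of $Q$ and satisfy $cc=cd$. This is impossible.

*Step 4: $T$ has an infinite branch.*

Fix $c\in J$ with first coordinate $(\varnothing,1)$. By (I1), $c\in\sigma S_T$. For $k\geq1$ put $q=(\sigma^\sharp)^kc^\sharp$, so that $\sigma^kq=c^\sharp$. Write $q=u^\sharp v$ with $u,v\in S_T$ and $uq=v$.

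If $u=\sigma^n$, then $\sigma^kv=\sigma^nc^\sharp$, so $\sigma^kvc^2=\sigma^nc$ in $S_T$. Taking degrees gives $\deg v+\deg c=0$, which is impossible. So $u\in J$, say with first coordinate $(t_k,i_k)$, where $i_k\ge0$.

Now $c\,\mathcal R\,\sigma^kq\le_{\mathcal R}\sigma^ku$. By Steps 1 and 2,
$$e_{(\varnothing,1)}=e_{(t_k,\,i_k+k)}\qquad\text{for every }k\ge1.$$
By Step 3, the nodes $t_k$ are pairwise comparable and $|t_k|=i_k+k-1\ge k-1$. They determine an infinite branch. ∎

**Remark.** Condition (CD) cannot be omitted from Theorem A(1). For every tree $T$, the preorder induced on $S_T$ by $M(\Lambda)$ is an Ore preorder. Conditions (O1)–(O4) are clear. Condition (O5) follows from (I3) when $xa\in J$, and is trivial otherwise.

### Commutative semigroups

Let $A$ be the infinite cyclic group on $h$ with a new identity $1\neq h^0$ adjoined. Let $A$ act on the set $N=\{p_n:n\in\mathbb Z\}\cup\{p',r,0\}$, with $1$ acting trivially and
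$$h^np_m=p_{n+m},\qquad h^np'=p_n,\qquad h^nr=h^n0=0 .$$
Declaring all products of two elements of $N$ to be $0$ makes $\widetilde D=A\cup N$ a commutative monoid. Its submonoid
$$D=\{1,p',r,0\}\cup\{h^n:n\ge1\}\cup\{p_n:n\ge0\}$$
has an automorphism $\tau$ that exchanges $p_0$ and $p'$ and fixes everything else.

Let $I=\mathbb N^{<\mathbb N}\setminus\{\varnothing\}$. For $t\in I$ and $v\in\mathbb N^{<\mathbb N}$, define elements of $D^I$ as follows.

* $\mathbf h_t$ has entry $h$ at $t$ and $1$ elsewhere.
* $\mathbf x_t$ has entry $1$ at $t$ and $0$ elsewhere.
* $\mathbf b_v$ has entry $p_0$ at $v$ (if $v\neq\varnothing$), entry $p'$ at each child of $v$, and entry $r$ elsewhere.

Let $C_T$ be the subsemigroup generated by the $\mathbf h_t$ and $\mathbf x_t$ with $t\in T\cap I$, and the $\mathbf b_v$ with $v\in T$.

A product involving some $\mathbf b_v$ has square $\mathbf 0$, so it is square-cancellable only if it equals $\mathbf 0$. All other products lie in subgroups of $\widetilde D^I$. So $\Sigma$ consists of $\mathbf 0$ and the products of elements $\mathbf h_t$ and $\mathbf x_t$. In particular, $\Sigma$ is a subsemigroup.

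The proof below uses the familiar fact that a tree has an infinite branch exactly when its vertices can be assigned distinct incident edges.

**Proposition 5.2.** *If $T$ has an infinite branch, then $C_T$ is an order in a commutative semigroup. Otherwise $C_T$ is not a left order in any semigroup.*

*Proof.* Given a branch $\beta$, embed $D^I$ in $\widetilde D^I$ using $\tau$ in the coordinates belonging to $\beta$ and the inclusion in the others. Identify $C_T$ with its image.

For $v\in\beta$ let $t$ be the child of $v$ on $\beta$, and for $v\in T\setminus\beta$ let $t=v$. In both cases $\mathbf b_v$ now has entry $p_0$ at $t$, so $\mathbf b_v=\mathbf h_t^\sharp(\mathbf h_t\mathbf b_v)$.

By commutativity, $\{a^\sharp b:a\in\Sigma,\ b\in C_T\}$ is a subsemigroup of $\widetilde D^I$. It contains all the generators of $C_T$, and all $a^\sharp$ with $a\in\Sigma$. So $C_T$ is an order in it.

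Conversely, let $C_T$ be a left order in $Q$, and let $v\in T$. Then $\mathbf b_v\le_{\mathcal R}a$ for some $a\in\Sigma$. The idempotents $\mathbf 0$ and $\mathbf x_t$ do not fix $\mathbf b_v$. Hence $\mathbf b_v\le_{\mathcal R}\mathbf h_t$ for some $t=t(v)\in T\cap I$.

Left multiplication by $\mathbf h_t$ is injective on $\mathbf h_tQ$, which contains $\mathbf b_v\mathbf x_t$ and $\mathbf 0$. Since $\mathbf b_v\mathbf x_t\neq\mathbf 0$, the entry of $\mathbf b_v$ at $t$ is not $r$. So $t(v)$ is either $v$ or a child of $v$.

Suppose $w=t(v)$ is a child of $v$ and $t(w)=w$. Then $\mathbf b_v\mathbf x_w$ and $\mathbf b_w\mathbf x_w$ are distinct elements of $\mathbf h_wQ$ with the same product by $\mathbf h_w$, a contradiction. So whenever $w=t(v)$ is a child of $v$, the node $t(w)$ is a child of $w$. As $t(\varnothing)$ is a child of the root, the sequence $\varnothing,\ t(\varnothing),\ t(t(\varnothing)),\dots$ is an infinite branch. ∎

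This completes the proof of Theorem C.
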